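\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newcommand{\real}{\mathbb{R}}
\newcommand{\Si}{\Sigma}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\epsilon}
\newcommand{\de}{\delta}
\newcommand{\p}{\partial}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[The Penrose inequality for graphs in codimension two]{The Penrose inequality for graphical manifolds fails in codimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

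\begin{abstract}
The mass of an asymptotically flat graph with nonnegative scalar curvature and flat normal bundle is known to bound the total area of a horizon with convex components. We show, in every dimension, that no such bound holds for graphs of codimension two, even when the normal curvature is arbitrarily small. We find the optimal dependence on the number of components, and we give counterexamples with connected horizon in dimensions at least four. We also classify the graphs with flat normal bundle that attain equality, which answers a question of Mirandola and Vit\'orio.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge 3$. A complete connected Riemannian manifold $(M^n,g)$, possibly with compact boundary, is \emph{asymptotically flat} if its scalar curvature $S$ is integrable and the complement of a compact set is diffeomorphic to the complement of a ball in $\real^n$, with
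\[
|g_{ij}-\de_{ij}|+|x|\,|\p g_{ij}|+|x|^2|\p^2g_{ij}|=O(|x|^{-p}),\qquad p>\tfrac{n-2}{2}.
\]
Its ADM mass \cite{adm,ba} is
\[
m_{ADM}=\lim_{r\to\infty}\frac{1}{2(n-1)\om_{n-1}}\int_{|x|=r}(\p_ig_{ij}-\p_jg_{ii})\frac{x_j}{r},
\]
where $\om_{n-1}$ is the area of the unit sphere in $\real^n$.

The Riemannian Penrose inequality is due to Huisken and Ilmanen \cite{hi} and Bray \cite{br} for $n=3$, to Bray and Lee \cite{bl} for $n\le7$, and to Bi and Zhu \cite{bz} in all dimensions. We use the main theorem of \cite{bz} in the form below; see \cite[Proposition 5.4]{bdks} for the passage to the least enclosing area. An \emph{enclosure} is the boundary of a Caccioppoli set in $M$ with bounded complement, including its part on $\p M$.

\begin{theoremA}[\cite{hi,br,bl,bz}]
Let $M^n$ be asymptotically flat, with $S\ge0$ and smooth minimal boundary. If $A$ is the infimum of the areas of all enclosures, then
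\[
m_{ADM}\ge\frac12\left(\frac{A}{\om_{n-1}}\right)^{\frac{n-2}{n-1}}.
\]
If $\p M$ is the only enclosure of area $A$, then equality holds exactly when $M$ is isometric to a Schwarzschild exterior.
\end{theoremA}

For general manifolds it is well known that $A$ cannot be replaced by the area of $\p M$. For many graphs it can. To make this precise we use the smooth version of the class studied in \cite{mv}.

\begin{definition}
Let $\Om\subset\real^n$ be a bounded open set with smooth boundary $\Si$ and connected complement. A continuous map $f:\real^n\setminus\Om\to\real^m$, smooth outside $\bar\Om$, is \emph{admissible with horizon $\Si$} if:
\begin{enumerate}[(i)]
\item its graph $M\subset\real^{n+m}$ is a smooth submanifold with boundary;
\item on each component $\Si_i$ of $\Si$ the map $f$ is constant, and $M$ is tangent there to $\Si_i\times\ell_i$ for some straight line $\ell_i\subset\real^m$;
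\item $|Df|+|x||D^2f|+|x|^2|D^3f|=O(|x|^{-p/2})$ for some $p>\frac{n-2}2$, and the scalar curvature of $M$ is integrable.
\end{enumerate}
\end{definition}

The graph $M$ is then asymptotically flat. Its boundary is isometric to $\Si$, and it is totally geodesic because its conormal is locally constant. We write $R^\perp$ for the normal curvature tensor of $M$. We call $\Si$ \emph{mean convex} if its mean curvature $H$ is positive with respect to the outward normal $\nu$ of $\Om$. A component $\Si_i$ is \emph{star-shaped} if $\lan x-a,\nu\ran>0$ on $\Si_i$ for some point $a$ inside it.

Lam \cite{lam} proved the following inequality in codimension one for convex components, and Huang and Wu \cite{hw} treated star-shaped ones by means of the Minkowski inequality of Guan and Li \cite{gl}. Mirandola and Vit\'orio \cite{mv} reached every codimension.

\begin{theoremB}[\cite{lam,hw,mv}]
Let $M$ be the graph of an admissible map, with $S\ge0$ and $R^\perp=0$. If every component of $\Si$ is star-shaped and mean convex, then
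\begin{equation}\label{penrose}
m_{ADM}\ge\frac12\left(\frac{|\Si|}{\om_{n-1}}\right)^{\frac{n-2}{n-1}}.
\end{equation}
In the case of equality, $S=0$ and $\Si$ is a round sphere.
\end{theoremB}

Theorem A does not contain Theorem B, since $|\Si|$ is the area of the whole horizon. For $n=3$, the recent Minkowski inequalities of Li and Li \cite{ll} and of Fogagnolo and Mazzieri \cite{fm} remove the need for star-shapedness. The hypothesis $R^\perp=0$ is automatic in codimension one, and it also appears in the extensions of Theorem B to other masses \cite{lwx,sg}. We know of no earlier result deciding whether it is needed. Our main theorem shows that it is, already in codimension two, and that it cannot be relaxed to the smallness of $R^\perp$.

\begin{theorem}\label{main}
For each $n\ge3$ there is $c_n>0$ with the following property. Given an integer $N\ge1$ and $\ep>0$, there is an admissible map $f:\real^n\setminus\Om\to\real^2$ such that
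\begin{enumerate}[(a)]
\item its graph has $S\ge0$ and $m_{ADM}=1$;
\item $\Si$ consists of $N$ disjoint translates of an ellipsoid, and $|\Si|\ge c_nN$;
\item $|R^\perp|<\ep$, and $R^\perp$ has compact support in the interior of the graph.
\end{enumerate}
\end{theorem}

When $n\ge4$ the horizon may also be connected, and to a large extent prescribed. Write $x=(y,z)\in\real^{n-1}\times\real$. By a \emph{sphere of revolution} we mean a hypersurface $\{|y|^2=P(z),\ a\le z\le b\}$, where $a<0<b$ and $P$ is smooth on $[a,b]$, positive on $(a,b)$, and has simple zeros at $a$ and $b$.

\begin{theorem}\label{connected}
Let $n\ge4$, and let $\Si$ be a sphere of revolution with positive scalar curvature contained in $\{|x|<R\}$. For each $\ep>0$ there is an admissible map $f:\real^n\setminus\Om\to\real^2$ with horizon $\Si$ whose graph satisfies
\[
S\ge0,\qquad |R^\perp|<\ep,\qquad m_{ADM}=\tfrac12R^{n-2}.
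\]
These hypersurfaces $\Si$ are mean convex, and for fixed $R$ their areas are unbounded.
\end{theorem}

The next two statements are short consequences of Theorem A. They say what remains of \eqref{penrose} with no assumption on the normal bundle.

\begin{theorem}\label{lower}
Let $M$ be the graph of an admissible map of any codimension, with $S\ge0$. If $\Si$ has $N$ components, all star-shaped and mean convex, then
\begin{equation}\label{penroseN}
m_{ADM}\ge\frac12\left(\frac{|\Si|}{N\om_{n-1}}\right)^{\frac{n-2}{n-1}}.
\end{equation}
For $N=1$, equality holds exactly when $M$ is isometric to a Schwarzschild exterior.
\end{theorem}

\begin{corollary}\label{three}
For $n=3$, Theorem \ref{lower} holds for every mean convex horizon.
\end{corollary}

By Theorem \ref{main}, the power of $N$ in \eqref{penroseN} is optimal. Moreover, in any fixed codimension $m\ge2$, inequality \eqref{penrose} holds for all admissible graphs with $S\ge0$ and connected mean convex horizon if and only if $n=3$.

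Finally, Mirandola and Vit\'orio asked for the rigidity in Theorem B. In codimension one this was studied by de Lima and Gir\~ao \cite{lg} and by Huang and Wu \cite{hw}. In higher codimension the Schwarzschild graph can be bent along a curve, and we show that nothing else occurs.

\begin{theorem}\label{rigidity}
Under the hypotheses of Theorem B, equality holds in \eqref{penrose} if and only if $\Om$ is a ball $\{|x-a|<\rho\}$ and
\[
f(x)=\gamma\big(h_\rho(|x-a|)\big),\qquad h_\rho(r)=\int_\rho^r\big((t/\rho)^{n-2}-1\big)^{-1/2}dt,
\]
where $\gamma$ is a unit speed curve in $\real^m$.
\end{theorem}

The counterexamples rest on one observation. The graph of $(u,\ka z)$, with $\ka$ constant, is congruent to a graph of codimension one over a copy of $\real^n$ stretched by the factor $\sqrt{1+\ka^2}$ in the $z$-direction. Thus the second component of $f$ can create as much room as we like inside a fixed ball. We switch the stretching on and off along long necks made by the first component. The use of long necks goes back to Gromov and Lawson \cite{gromov}, and Mantoulidis and Schoen \cite{ms} joined such necks to Schwarzschild ends. Here the whole construction has to be carried out by a graph in $\real^{n+2}$.

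We leave two questions open.
\begin{itemize}
\item[a)] What is the best constant in \eqref{penroseN} when $N\ge2$?
\item[b)] Does the Minkowski inequality behind Theorem B hold for all mean convex domains when $n\ge4$? This is the main open problem in this circle of ideas (see \cite{fm}), and we have not been able to settle it.
\end{itemize}

\section{Preliminaries}

By the Gauss and Ricci equations, $S$ and $|R^\perp|$ are continuous functions of the first and second derivatives of an immersion. Our first lemma provides the necks.

\begin{lemma}\label{neck}
Let $\Gamma^{n-1}$ be a closed manifold, $I$ a compact interval and $X:I\times\Gamma\to\real^{n+1}$ a smooth map. Assume that each $X_s=X(s,\cdot)$ is an immersion with positive scalar curvature whose image lies in an affine hyperplane. Given $\ep>0$, for all large $L$ the immersion
\[
X^L:I\times\Gamma\to\real^{n+2},\qquad X^L(s,q)=(X(s,q),Ls),
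\]
satisfies $S>0$ and $|R^\perp|<\ep$.
\end{lemma}

\begin{proof}
Use $\sigma=Ls$ as a parameter, and fix a finite atlas of $\Gamma$. The first and second derivatives of $X(\sigma/L,q)$ that involve $\sigma$ are $O(1/L)$. So at each point $(Ls,q)$ the first and second derivatives of $X^L$ differ by $O(1/L)$ from those of the cylinder $(\sigma,q)\mapsto(X_s(q),\sigma)$. This cylinder has positive scalar curvature. It lies in a hyperplane of $\real^{n+2}$, so its normal bundle is flat. The lemma follows from the compactness of $I\times\Gamma$.
\end{proof}

Next we recall the standard description of radial graphs (see, for instance, \cite{ls}). Let $u=u(r)$ be a radial function on an annulus of $\real^n$, with $u'>0$. Its \emph{mass function} is
\[
\mu(r)=\frac{r^{n-2}}{2}\,\frac{u'(r)^2}{1+u'(r)^2}.
\]
The metric and the scalar curvature of the graph of $u$ are
\begin{equation}\label{radial}
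g=\frac{dr^2}{1-2\mu r^{2-n}}+r^2g_{S^{n-1}},\qquad S=\frac{2(n-1)}{r^{n-1}}\,\mu'.
\end{equation}
Conversely, each smooth $\mu$ with
\begin{equation}\label{range}
0<2\mu(r)<r^{n-2}
\end{equation}
determines $u$ up to an additive constant. If $\mu$ equals a constant $m_0$ for large $r$, then the end is a Schwarzschild end of mass $m_0$, and $u$ satisfies the decay condition (iii) with $p=n-2$.

\begin{lemma}\label{join}
Let $0<a<b$. Let $\mu_1$ and $\mu_2$ be smooth nondecreasing functions satisfying \eqref{range}, defined near $a$ and near $b$ respectively. If $\mu_1(a)<\mu_2(b)$, then there is a smooth nondecreasing $\mu$ on $[a,b]$ that satisfies \eqref{range}, equals $\mu_1$ near $a$, and equals $\mu_2$ near $b$.
\end{lemma}

\begin{proof}
Choose $c\in(a,b)$ with $2\mu_2(b)<c^{n-2}$. Let $\chi_1,\chi_2$ be cutoff functions equal to $1$ near $a$ and near $b$, supported to the left and to the right of $c$ respectively. If their supports are small enough, then
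\[
2\mu_1(a)+2\int_a^b\chi_1\mu_1'<a^{n-2}
\]
and
\[
d:=\mu_2(b)-\mu_1(a)-\int_a^b(\chi_1\mu_1'+\chi_2\mu_2')>0.
\]
Let $\chi_3\ge0$ be smooth, supported in $(c,b)$, with integral $1$. Put
\[
\mu(r)=\mu_1(a)+\int_a^r(\chi_1\mu_1'+\chi_2\mu_2'+d\,\chi_3).
\]
This function is nondecreasing and has the required values near $a$ and $b$. We have $2\mu<a^{n-2}$ on $[a,c]$ and $2\mu<c^{n-2}$ on $[c,b]$, so \eqref{range} holds.
\end{proof}

The last lemma makes a round well in the bottom of a parabolic trough. We use coordinates $(y,w)\in\real^{n-1}\times\real$ and set $Q=\{|y|\le\frac12,\ |w|\le\frac12\}$.

\begin{lemma}\label{well}
There is a smooth function $v$, supported in the interior of $Q$, such that $v-w^2/2$ is constant near the origin and the graph of $V=|y|^2/2+v$ has $S>0$ over $Q$.
\end{lemma}

\begin{proof}
Let $\mathcal K$ be the compact set of pairs
\[
\big((y,0),\ \operatorname{diag}(1,\dots,1,d)\big),\qquad |y|\le\tfrac12,\quad 0\le d\le1.
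\]
Suppose that the gradient and the Hessian of a function at some point form a pair in $\mathcal K$. Then the second fundamental form of its graph is semidefinite there, of rank at least $n-1\ge2$, so $S>0$. The same conclusion therefore holds for all pairs in a neighborhood of $\mathcal K$.

Let $\chi(y)$ and $\beta(w)$ be cutoff functions with values in $[0,1]$, equal to $1$ near the origin and supported in $\{|y|<\frac12\}$ and $\{|w|<\frac12\}$, with $\beta$ even. Let $\theta$ be smooth and odd, with $\theta(t)=t$ near $0$, $|\theta|\le1$ and $0\le\theta'\le1$. For $\de>0$ put
\[
\psi(w)=\int_{-\infty}^w\de\,\theta(t/\de)\beta(t)\,dt,\qquad v(y,w)=\chi(y)\psi(w).
\]
The integrand is odd, so $\psi$ is supported in $\{|w|<\frac12\}$. Also $\psi'(w)=w$ near $0$. Finally,
\[
|\psi|+|\psi'|=O(\de),\qquad \psi''=\theta'(w/\de)\beta(w)+O(\de).
\]
Hence $(DV,D^2V)$ stays within $O(\de)$ of $\mathcal K$ on $Q$. It suffices to take $\de$ small.
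\end{proof}

\section{Proof of Theorem \ref{main}}

Fix $v$ as in Lemma \ref{well}, and a cutoff function $\zeta$ supported in the interior of $Q$ and equal to $1$ near the origin. Choose $\eta>0$ so that $\zeta=1$ and $v-w^2/2$ is constant on the ball of radius $2\eta$ about the origin. Then choose $\rho>0$ with
\begin{equation}\label{rho}
2\rho<\eta,\qquad (2\rho)^{n-2}<\frac{\eta^n}{1+\eta^2}.
\end{equation}
All these choices depend only on $n$.

Given $N$, let $\La>1$ be a constant to be chosen, and put
\[
\ka=\sqrt{\La^2-1},\qquad w=\La z.
\]
We will define $f=(f^1,f^2)$. Over any region where $f^2=\ka z$, the graph of $f$ lies in a hyperplane of $\real^{n+2}$ on which $(y,w,f^1)$ are Euclidean coordinates. So this part of the graph has $R^\perp=0$ and is congruent to the graph of $f^1$ as a function of $(y,w)$.

\medskip\noindent
\emph{Step 1: the unit ball.} Let $q_i=(0,2i)$, $1\le i\le N$, in the coordinates $\xi=(y,w)$, and let $Q_i=q_i+Q$. These sets are disjoint. Define
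\[
U(\xi)=\frac{|y|^2}{2}+\Big(1-\sum_{i=1}^N\zeta(\xi-q_i)\Big)\frac{w^2}{2\La^2}+\sum_{i=1}^Nv(\xi-q_i).
\]
As $\La\to\infty$, the function $U$ converges to $V(\,\cdot-q_i)$ in $C^2(Q_i)$. We fix $\La$ so large that the graph of $U$ has $S>0$ over every $Q_i$, and that every $Q_i$ lies in
\[
\{|y|^2+w^2/\La^2<1\}=\{|x|<1\}.
\]
Outside the sets $Q_i$ we have $U=|x|^2/2$. This function has positive definite Hessian in the variables $(y,w)$, so $S>0$ there too.

Write $r_i=|\xi-q_i|$. On $\{r_i<2\eta\}$ the function $U-r_i^2/2$ is constant. We set
\[
\Om=\bigcup_{i=1}^N\{r_i<\rho\},\qquad f=(U,\ka z)\ \text{ on }\ \{|x|\le1\}\setminus\bigcup_{i=1}^N\{r_i<\eta\}.
\]
In the original coordinates, $\Si$ consists of $N$ translates of the ellipsoid with semiaxes $\rho,\dots,\rho,\rho/\La$. Each one projects two-to-one onto an open ball of radius $\rho$ in $\real^{n-1}$. If $b_{n-1}$ is the volume of the unit ball of $\real^{n-1}$, it follows that
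\begin{equation}\label{area}
|\Si|\ge2b_{n-1}\rho^{n-1}N.
\end{equation}

\medskip\noindent
\emph{Step 2: the inner necks.} Fix $i$ and write $r=r_i$, $z_i=2i/\La$. Let $\alpha(r)$ be smooth, equal to $0$ near $\rho$ and to $1$ near $2\rho$. On $\{\rho\le r\le2\rho\}$ put
\[
f^1=L\sqrt{r/\rho-1}+C_i,\qquad f^2=\ka z_i+\ka\,\alpha(r)(z-z_i),
\]
with constants $L$ and $C_i$ to be chosen. Parametrize this region by
\[
\xi=q_i+\rho(1+s^2)\,\om,\qquad (s,\om)\in[0,1]\times S^{n-1},
\]
and let $X(s,\om)=(x,f^2)\in\real^{n+1}$. Each $X_s$ is the restriction to $S^{n-1}$ of an injective affine map $\real^n\to\real^{n+1}$. So it parametrizes an ellipsoid in a hyperplane, and it has positive scalar curvature. Up to a rigid motion, the graph of $f$ is the image of the embedding $X^L$. By Lemma \ref{neck} we can fix $L$ so that $S>0$ and $|R^\perp|<\ep$ on it.

This parametrization shows that the graph is smooth up to $s=0$. There $f$ is constant and $\p_sX=0$, so the graph is tangent to $\Si_i\times\ell_i$ with $\ell_i$ parallel to the $f^1$-axis. Near $s=0$ the function $f^2$ is constant, so $R^\perp=0$.

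On $\{2\rho\le r\le\eta\}$ we put $f^2=\ka z$ and take $f^1$ radial in the variables $\xi-q_i$. Let $\mu_1$ be the mass function of $L\sqrt{r/\rho-1}$. It is increasing near $2\rho$, by \eqref{radial} and the positivity of $S$. The mass function of $U$ near $r=\eta$ is $\mu_2=r^n/(2+2r^2)$, which is also increasing. By \eqref{rho},
\[
2\mu_1(2\rho)<(2\rho)^{n-2}<2\mu_2(\eta).
\]
Lemma \ref{join} gives a radial function $f^1$ on $\{2\rho\le r\le\eta\}$ whose graph has $S\ge0$. We choose its additive constant so that $f^1=U$ near $r=\eta$. Then we choose $C_i$ so that the two definitions of $f^1$ agree near $r=2\rho$.

\medskip\noindent
\emph{Step 3: the outer neck and the end.} Let $\tilde\alpha$ be smooth, equal to $1$ near $2$ and to $0$ near $3$. On $\{2\le|x|\le3\}$ put
\[
f^1=\tilde L|x|^2/2+C,\qquad f^2=\ka\,\tilde\alpha(|x|)\,z.
\]
The map $x\mapsto(x,f^2)$ sends each sphere $\{|x|^2/2=s\}$ to an ellipsoid in a hyperplane. By Lemma \ref{neck} with $I=[2,\frac92]$, we can fix $\tilde L>1$ so that $S>0$ and $|R^\perp|<\ep$ over this region.

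Let $\varphi$ be a smooth convex function on $[\frac12,2]$, with $\varphi(t)=t$ near $\frac12$ and $\varphi'=\tilde L$ near $2$. On $\{1\le|x|\le2\}$ put
\[
f=\big(\varphi(|x|^2/2),\ \ka z\big),
\]
and choose $C$ so that the definitions agree near $|x|=2$. Since $\varphi'\ge1$ and $\varphi''\ge0$, the Hessian of $f^1$ in the variables $(y,w)$ is positive definite. So $S>0$ here.

Near $|x|=3$ we have $f^2=0$, and $f^1$ is radial with increasing mass function smaller than $m_0=3^{n-2}/2$. Apply Lemma \ref{join} with $a=3$, $b=4$ and $\mu_2\equiv m_0$, and let $\mu=m_0$ on $[4,\infty)$. With $f^2=0$, this extends $f$ to $\{|x|\ge3\}$ with $S\ge0$, $R^\perp=0$ and a Schwarzschild end of mass $m_0$.

\medskip
The map $f$ is admissible. Its graph has $S\ge0$ and mass $m_0$, and it satisfies (c) and \eqref{area}. The constants $m_0$ and $\rho$ depend only on $n$, and $\ep$ is arbitrary. A dilation of $\real^{n+2}$ by the factor $m_0^{-1/(n-2)}$ completes the proof. \qed

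\section{Proof of Theorem \ref{connected}}

We first compute the effect of stretching on a sphere of revolution. Put $D=4P+P'^2$. The principal curvatures of $\{|y|^2=P(z)\}$ are $2D^{-1/2}$, with multiplicity $n-2$, and $(2P'^2-4PP'')D^{-3/2}$. Its scalar curvature is therefore
\[
\frac{4(n-2)}{D^2}\big(4(n-3)P+(n-1)P'^2-4PP''\big).
\]
The image of this hypersurface under $x\mapsto(x,\ka z)$ lies in a hyperplane of $\real^{n+1}$. It is congruent to $\{|y|^2=P(w/\la)\}$, where $\la^2=1+\ka^2$. So its scalar curvature has the sign of
\begin{equation}\label{E}
E_\ka(P)=4(n-3)(1+\ka^2)P+(n-1)P'^2-4PP''.
\end{equation}
Note that $E_\ka(P)\ge E_0(P)$ wherever $P\ge0$.

Now let $\Si$ be as in the theorem. Choose $R_1<R$ with $\Si\subset\{|x|<R_1\}$. Extend $P$ smoothly to $\real$ so that $P'>0$ on $(-\infty,a]$, $P'<0$ on $[b,\infty)$, and $P(z)<R_1^2-z^2$ everywhere. Let $\theta$ be smooth and nondecreasing, with $\theta(0)=0$ and $\theta=1$ on $[\frac12,1]$. For $0\le t\le1$ put
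\[
P_t(z)=(1-\theta(t))P(z)+\theta(t)(R_1^2-z^2)+(R^2-R_1^2)\,t.
\]
Then $\p_tP_t>0$, $P_0=P$ and $P_1=R^2-z^2$. Each $P_t$ is positive on $(a,b)$. Since $a<0<b$, we also have $P_t'>0$ on $(-\infty,a]$ and $P_t'<0$ on $[b,\infty)$. Hence each $\Si_t=\{|y|^2=P_t(z)\}$ is a sphere of revolution. By the implicit function theorem, the $\Si_t$ are the level sets of a smooth function $t$ without critical points on $\{|x|\le R\}\setminus\Om$. So there is a diffeomorphism
\[
Y:[0,1]\times\Si\to\{|x|\le R\}\setminus\Om\qquad\text{with}\qquad Y(\{t\}\times\Si)=\Si_t.
\]

\begin{claim}
There is a smooth function $\ka(t)$, vanishing near $0$ and near $1$, such that $E_{\ka(t)}(P_t)>0$ on the compact set $K=\{(t,z):P_t(z)\ge0\}$.
\end{claim}

By hypothesis and continuity, there is $t_0\in(0,\frac12)$ such that $E_0(P_t)>0$ on $K\cap\{t\le t_0\}$. The same holds on $K\cap\{t\ge\frac12\}$, where $\Si_t$ is round. On a neighborhood of $\{P_t=0\}$ in $K$ we have $(n-1)P_t'^2-4P_tP_t''>0$, because the zeros are simple. On the rest of $K$ the function $P_t$ has a positive lower bound. Since $n\ge4$, formula \eqref{E} gives a constant $\ka_0$ with $E_{\ka_0}(P_t)>0$ on all of $K$. Any smooth function that vanishes near $0$ and $1$ and equals $\ka_0$ on $[t_0,\frac12]$ satisfies the claim.

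\medskip
On $\{|x|\le R\}\setminus\Om$ define
\[
f=\big(L\sqrt t,\ \ka(t)z\big).
\]
Up to the order of the coordinates, its graph is the image of the embedding $X^L$, where
\[
X(s,q)=\big(Y(s^2,q),\ f^2(Y(s^2,q))\big),\qquad (s,q)\in[0,1]\times\Si.
\]
By the claim and Lemma \ref{neck}, we can fix $L$ so that $S>0$ and $|R^\perp|<\ep$. At $s=0$ we have $f=0$ and $\p_sX=0$, which gives the boundary conditions. Near $|x|=R$ we have $f^2=0$, and $f^1$ is radial with increasing mass function smaller than $R^{n-2}/2$. Lemma \ref{join} on $[R,2R]$, with $\mu_2\equiv R^{n-2}/2$, extends $f$ to the required admissible map.

The hypersurface $\Si$ is mean convex. Indeed, $H^2$ is at least its scalar curvature, so $H$ never vanishes, and $H>0$ at the point farthest from the origin.

It remains to show that the area of $\Si$ can be arbitrarily large. By scaling we may take $R=4$. For an integer $j\ge1$ let $k=j\pi$, and put
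\[
\phi(z)=\frac1{8k^2}+\cos^2kz,\qquad P=\phi^2\ \text{ on }[-1,1].
\]
With $\sigma=\cos^2kz$ we have $\phi'^2=4k^2\sigma(1-\sigma)$ and $\phi''=2k^2(1-2\sigma)$. Hence
\[
2\phi\phi''-\phi'^2=\tfrac12(1-2\sigma)-4k^2\sigma^2\le\tfrac12,
\]
and, since $n\ge4$,
\[
E_0(P)=4\phi^2\big((n-3)(1+\phi'^2)-2\phi\phi''\big)>0.
\]
At $z=\pm1$ we have $P'=0$ and $P''=-4k^2\phi<-2$. Extend $P$ smoothly with $P''\le-2$ for $|z|\ge1$, up to its first zero on each side. By \eqref{E}, $E_0(P)>0$ on these caps too. The resulting sphere of revolution lies in $\{|y|\le2,\ |z|\le3\}\subset\{|x|<4\}$. The interval $[-1,1]$ splits into $4j$ intervals on which $\phi$ is monotone. Over each of them, the projection of $\Si$ to $\real^{n-1}$ covers $\{\frac12\le|y|\le1\}$. So $|\Si|\to\infty$ as $j\to\infty$. \qed

\section{Proofs of Theorem \ref{lower} and Corollary \ref{three}}

Let $\Om_1,\dots,\Om_N$ be the components of $\Om$, with $\Si_i=\p\Om_i$. Order them so that $|\Si_1|\ge|\Si|/N$, and assume that $\Si_1$ is star-shaped about the origin. Define a smooth unit vector field on $\real^n\setminus\{0\}$ by $Z(tq)=\nu(q)$, for $q\in\Si_1$ and $t>0$. It is normal to the foliation by dilates of $\Si_1$, so
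\[
\dv Z(tq)=H(q)/t>0.
\]
Let $\pi:M\to\real^n\setminus\Om$ be the projection, and let $\vartheta=\pi^*(\iota_Z\,dx_1\wedge\dots\wedge dx_n)$. Since $\pi$ is $1$-Lipschitz, $\vartheta$ has comass at most $1$. Moreover, $d\vartheta$ is a positive multiple of the volume form in the interior of $M$.

Let $\Si'$ be an enclosure, and let $W$ be the region between $\p M$ and $\Si'$. By Stokes' theorem,
\[
|\Si'|\ge\int_{\Si'}\vartheta=\int_Wd\vartheta+|\Si_1|+\sum_{i\ge2}\int_{\Om_i}\dv Z\ \ge\ |\Si_1|.
\]
Now Theorem A gives \eqref{penroseN}. The last inequality is strict unless $W$ has measure zero. So for $N=1$ the boundary $\p M$ is the only enclosure of least area, and the equality case of Theorem A applies. This proves Theorem \ref{lower}.

For the corollary, let $B$ be the second fundamental form of $M$ in $\real^{n+m}$ and let $e$ be the inward conormal of $\p M$. Since $e$ is locally constant along $\p M$, we have $B(e,T)=0$ for $T$ tangent to $\p M$. For the same reason, on such vectors $B$ is the second fundamental form of $\Si$ in $\real^n$, whose trace is $-H\nu$. The Gauss equation gives
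\[
S=S_\Si-2H\lan B(e,e),\nu\ran\qquad\text{along }\p M,
\]
where $S_\Si$ is the scalar curvature of $\Si$. The geodesic of $M$ with initial velocity $e$ projects to a curve in $\real^n\setminus\Om$ that starts on $\Si$ with zero velocity. Hence $\lan B(e,e),\nu\ran\ge0$, and so $S_\Si\ge0$.

For $n=3$, each component of $\Si$ is thus a closed surface of nonnegative Gauss curvature. Such a surface is convex \cite{cl}, hence star-shaped, and Theorem \ref{lower} applies. \qed

\section{Proof of Theorem \ref{rigidity}}

If $f$ has the stated form, its graph has the same metric as the graph of $h_\rho(|x-a|)$. The mass function of $h_\rho$ is the constant $\rho^{n-2}/2$, so equality holds in \eqref{penrose}.

Conversely, assume equality. By Theorem B, $\Si$ is a round sphere, say of radius $\rho$. After a translation, it is centered at the origin and $f=0$ on $\Si$. By Theorem \ref{lower} with $N=1$, the graph is the image of an isometric embedding $X$ of
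\[
\big([0,\infty)\times S^{n-1},\ ds^2+r(s)^2g_{S^{n-1}}\big),\qquad r(0)=\rho,\quad r'^2=1-(\rho/r)^{n-2},\quad r''>0.
\]
Composing with an isometry of $S^{n-1}$, we may assume that $X(0,\om)=(\rho\,\om,0)$.

The Ricci endomorphism of this metric has the eigenvalue $-(n-1)r''/r<0$ on $\p_s$, and the eigenvalue $r''/r>0$ on its orthogonal complement. Let $A_\alpha$ be the shape operators in an orthonormal normal frame. They commute, because $R^\perp=0$. By the Gauss equation,
\[
\operatorname{Ric}=\sum_\alpha\big((\operatorname{tr}A_\alpha)A_\alpha-A_\alpha^2\big),
\]
so they also commute with $\operatorname{Ric}$. Therefore $\p_s$ is an eigenvector of each $A_\alpha$. In other words, $B(\p_s,T)=0$ for every vector field $T$ on $S^{n-1}$.

Since $\nabla_{\p_s}T=(r'/r)T$, we obtain
\[
\p_s\big(dX(T)\big)=\frac{r'}{r}\,dX(T).
\]
Thus $dX(T)/r$ does not depend on $s$. As $S^{n-1}$ is connected,
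\[
X(s,\om)=(r(s)\,\om,0)+c(s)
\]
for some curve $c$ in $\real^{n+m}$ with $c(0)=0$. The relation $\lan\p_sX,dX(T)\ran=0$ says that $c'(s)$ is orthogonal to all tangent vectors of $S^{n-1}$, hence to $\real^n\times\{0\}$. So $c$ lies in $\{0\}\times\real^m$. The relation $|\p_sX|=1$ then gives $|c'|^2=(\rho/r)^{n-2}>0$.

Let $\gamma$ be the reparametrization of $c$ by its arc length $h$, regarded as a curve in $\real^m$. For $s>0$,
\[
\frac{dh}{dr}=\frac{|c'|}{r'}=\big((r/\rho)^{n-2}-1\big)^{-1/2}.
\]
Hence $h=h_\rho(r)$ and $f(x)=\gamma(h_\rho(|x|))$. \qed

\end{document}
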